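\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,tikz-cd}
\usepackage[margin=32mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textup{(}\arabic*\textup{)}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\proj}{proj}
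\DeclareMathOperator{\modu}{mod}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\summ}[1]{\mathsf{S}_{\mathrm{s}}(#1)}
\newcommand{\sumt}[1]{\mathsf{S}_{\tau}(#1)}
\newcommand{\bricks}[1]{\mathsf{B}(#1)}
\newcommand{\SF}[2]{\mathsf{SF}_{#1}(#2)}
\newcommand{\V}[1]{\mathsf{V}(#1)}
\newcommand{\dleq}{\leqslant_{\mathsf{D}}}
\newcommand{\sleq}{\leqslant_{\mathsf{S}}}
\newcommand{\hleq}{\leqslant_{\mathsf{HN}}}

\title[The partial orders on maximal green sequences]{Comparing the partial orders on\\ maximal green sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gorsky and Williams defined three partial orders on the equivalence classes of maximal green sequences of a finite-dimensional algebra and conjectured that they are equal. We settle this conjecture. The summand order and the Harder--Narasimhan order are equal for every algebra. This follows from a formula for the stable factors of a module in terms of exchange triangles. The deformation order always has the same minimal elements as the other two, but can be strictly weaker. This happens, over any field, for a path algebra of type $E_6$ and for an algebra with three simple modules.
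\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Maximal green sequences arose in Keller's work on quantum dilogarithm identities \cite{kel}, and have since found many uses in the theory of cluster algebras and of stability conditions; see the survey \cite{dk}. For a finite-dimensional algebra, a maximal green sequence is a finite maximal chain of torsion classes. It can be recorded by the two-term silting complexes it passes through, or by the bricks which label its steps. The bricks give every module a Harder--Narasimhan filtration, and hence a multiset of stable factors.

Gorsky and Williams \cite{gw1} showed that two maximal green sequences have the same indecomposable silting summands if and only if they give every module the same stable factors, if and only if they differ by deformations across squares. They then defined three partial orders on the resulting equivalence classes. The \emph{summand order} is reverse inclusion of summands. The \emph{Harder--Narasimhan order} is refinement of stable factors. The \emph{deformation order} is generated by replacing the long side of an oriented polygon by its short side. They proved that the deformation order implies the other two, and conjectured that all three are equal \cite[Conjecture~4.11]{gw1}. They verified this for Nakayama algebras and for algebras with two simple modules. For linearly oriented type $A$, the deformation and summand orders are the two higher Stasheff--Tamari orders in dimension three, and these orders agree in every dimension \cite{wil}. The conjecture is still recorded as open in the sequel \cite{gw2}, and we are not aware of a general implication between the summand order and the Harder--Narasimhan order in the literature.

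Our first main result is that these two orders are always equal. The terminology is explained in Sections~\ref{sect:back} and~\ref{sect:equal}.

\begin{customthm}{A}[Theorem~\ref{thm:equal}]\label{thm:A}
Let $\G$ and $\G'$ be maximal green sequences of a finite-dimensional algebra $\Lambda$ over any field. The following are equivalent.
\begin{enumerate}
\item Every indecomposable silting summand of $\G'$ is a summand of $\G$.
\item For every module $M$, the $\G'$-stable factors of $M$ are obtained by breaking each $\G$-stable factor of $M$ into its $\G'$-stable factors.
\item Condition \textup{(2)} holds for the terms of the finitely many almost split sequences which end in $\tau$-rigid summands of $\G'$.
\item The $\G'$-stable factors are additive on every short exact sequence on which the $\G$-stable factors are additive.
\item Every exchange relation of $\G'$ is a non-negative rational combination of exchange relations of $\G$.
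\end{enumerate}
\end{customthm}

Applying Theorem~\ref{thm:A} in both directions recovers the equivalence between summands and stable factors in \cite[Theorem~A]{gw1}. Gorsky and Williams asked for a direct construction relating summands to Harder--Narasimhan factors, and our proof gives one for the stable factors. If a step of $\G$ has brick $B$ and exchange triangle $X \to E \to Y \to X[1]$, then the multiplicity of $B$ as a stable factor of $M$ is
\[
\frac{\dim\Hom(X,M)+\dim\Hom(Y,M)-\dim\Hom(E,M)}{\dim\Hom(X,B)}.
\]
This has a precedent for preprojective algebras, where Baumann and Kamnitzer \cite{bk} recover Lusztig data from dimensions of $\Hom$ spaces. For the related link between such dimensions and Harder--Narasimhan polytopes, see \cite{bkt,fei}. To return from stable factors to summands, we use Auslander's method of separating the functions $\dim\Hom(X,-)$ by almost split sequences \cite{aus}.

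Our second main result is that the rest of the conjecture is false.

\begin{customthm}{B}[Theorems~\ref{thm:e6} and~\ref{thm:three}]\label{thm:B}
Over any field, the deformation order is strictly weaker than the other two orders for the following algebras.
\begin{enumerate}
\item The path algebra of the quiver of type $E_6$ with all arrows pointing away from the branch vertex. It has a maximal green sequence of length $26$ whose class is maximal in the deformation order, although the other two orders have a greatest element, of length $6$.
\item An algebra of dimension $8$ with three simple modules.
\end{enumerate}
\end{customthm}

The first example is hereditary and representation-finite, and all its polygons are squares or pentagons. It propagates to every acyclic quiver containing it as a convex subquiver. It also shows that the orders on commutation classes of reduced words from \cite{gw2} need not have a greatest element, a question left open there. The second example shows that the theorem of Gorsky and Williams for two simple modules does not extend to three.

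Finally, part of the conjecture on the deformation order does hold in general.

\begin{customthm}{C}[Corollary~\ref{cor:min} and Theorem~\ref{thm:single}]\label{thm:C}
For any finite-dimensional algebra, the three orders have the same minimal elements. Moreover, two classes whose lengths differ by one are comparable in one of the orders if and only if they are comparable in all three.
\end{customthm}

For a Dynkin quiver, the deformation order is therefore the order of single-step inclusion of summands. Theorem~\ref{thm:B}(1) is thus an analogue of Ziegler's result that inclusion and single-step inclusion differ for the higher Bruhat orders \cite{zie}.

The conjecture was proposed as a refinement of the No-Gap Conjecture of Br\"ustle, Dupont, and P\'erotin \cite{bdp}, which is known for Dynkin and tame quivers \cite{gm,hi}. We do not decide the No-Gap Conjecture. Theorem~\ref{thm:B} shows that it cannot be proved by shortening an arbitrary sequence one polygon at a time.

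\vspace{0.3cm}
\noindent{\bf Organisation of the paper.} Section~\ref{sect:back} collects the results we use. In Section~\ref{sect:equal} we prove the multiplicity formula and Theorem~\ref{thm:A}. Section~\ref{sect:counter} contains the two examples of Theorem~\ref{thm:B}, and Section~\ref{sect:min} the proof of Theorem~\ref{thm:C}.

\vspace{0.3cm}
\noindent{\bf Notation.} We fix a field $K$ and a finite-dimensional $K$-algebra $\Lambda$ with $n$ simple modules. Modules are finite-dimensional and are considered up to isomorphism. Morphisms between complexes and modules are taken in $D^b(\modu\Lambda)$. Modules over a quiver algebra are viewed as representations, so that an arrow $u\to v$ gives $\Ext^1(S_u,S_v)\neq0$.

\section{Background}\label{sect:back}

\subsection{Maximal green sequences}

A \emph{maximal green sequence} $\G$ of \emph{length} $r$ is a maximal chain of torsion classes
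\[\modu\Lambda=\T_0\supset\T_1\supset\dots\supset\T_r=\{0\}.\]
We write $\F_i=\T_i^{\perp}$ for the torsion-free class of $\T_i$, and $t_iM$ for the torsion submodule of $M$ with respect to $\T_i$. There are two further descriptions of $\G$; see \cite[Section~2]{gw1} for a fuller account.

\subsubsection{Silting complexes}

By \cite{air,dij}, the chain corresponds to a sequence $\Lambda=T_0,T_1,\dots,T_r=\Lambda[1]$ of basic two-term silting complexes, each a left mutation of the one before, with
\begin{equation}\label{eq:pair}
\begin{aligned}
\T_i&=\Fac H^0(T_i)=\{M\mid\Hom(T_i,M[1])=0\},\\
\F_i&=\{M\mid\Hom(T_i,M)=0\}.
\end{aligned}
\end{equation}
The $i$-th mutation replaces an indecomposable summand $X_i$ by an indecomposable $Y_i$. The \emph{exchange pair} $(X_i,Y_i)$ sits in a non-split \emph{exchange triangle}
\[X_i\to E_i\to Y_i\to X_i[1],\]
whose first map is a minimal left $\add(T_{i-1}/X_i)$-approximation. The $X_i$ are pairwise distinct, and so are the $Y_i$ \cite[Lemma~3.4]{gw1}.

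A two-term presilting complex is determined by its class in $K_0(\proj\Lambda)$ \cite[Theorem~6.5]{dij}. Hence the middle term of an exchange triangle depends only on the exchange pair $(X,Y)$. We denote it by $E(X,Y)$.

Let $\summ{\G}$ be the set of indecomposable summands of the $T_i$, and let $\sumt{\G}$ be the set of indecomposable summands of the $H^0(T_i)$. The set $\summ{\G}$ consists of the shifted indecomposable projectives and the minimal projective presentations of the modules in $\sumt{\G}$. Every element of $\sumt{\G}$ is of the form $H^0(X_i)$.

\subsubsection{Bricks}

We have $\T_{i-1}\cap\F_i=\Filt(B_i)$ for a unique brick $B_i$, where $\Filt$ denotes closure under extensions. The sequence $B_1,\dots,B_r$ is \emph{backwards $\Hom$-orthogonal}, meaning that $\Hom(B_j,B_i)=0$ for $i<j$. By \cite[Theorem~A.3]{dk}, this identifies maximal green sequences with the finite backwards $\Hom$-orthogonal sequences of bricks into which no further brick can be inserted. We write $\bricks{\G}=\{B_1,\dots,B_r\}$. This set contains all simple modules.

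\subsection{Harder--Narasimhan filtrations}

The submodules $t_iM$ form the unique filtration of $M$ whose $i$-th factor $F_iM=t_{i-1}M/t_iM$ lies in $\Filt(B_i)$ for each $i$ \cite{tre}. The non-zero $F_iM$ are the \emph{semistable factors} of $M$. Let $m_i(M)$ be the number of copies of $B_i$ needed to filter $F_iM$. The multiset $\SF{\G}{M}$ of \emph{stable factors} contains $B_i$ with multiplicity $m_i(M)$. The stable factor which comes first in $\G$ is a factor module of $M$, and the one which comes last is a submodule.

\begin{lemma}\label{lem:recog}
Let $B_1,\dots,B_r$ be a backwards $\Hom$-orthogonal sequence of bricks. If every module $M$ has a filtration $M=M_0\supseteq\dots\supseteq M_r=0$ with $M_{i-1}/M_i\in\Filt(B_i)$, then the sequence is a maximal green sequence.
\end{lemma}
\begin{proof}
Suppose that a brick $M$ can be inserted between $B_i$ and $B_{i+1}$, where $0\leqslant i\leqslant r$. Then $\Hom(M,M/M_i)=0$ and $\Hom(M_i,M)=0$. Hence $M=M_i=0$, a contradiction.
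\end{proof}

\subsection{The equivalence relation and the partial orders}

A \emph{polygon} is the poset of all two-term silting complexes containing a fixed presilting complex with $n-2$ indecomposable summands. A finite polygon consists of two paths from its maximum to its minimum. It is a \emph{square} if both have length two, and is \emph{oriented} if one has length two and the other is longer.

Two maximal green sequences are \emph{equivalent} if they are related by deformations across squares. By \cite[Theorem~3.19]{gw1}, this holds if and only if they have the same exchange pairs, if and only if they have the same summands, if and only if they give all modules the same stable factors. We write $[\G]$ for the class of $\G$. Replacing the long side of an oriented polygon by its short side is an \emph{increasing elementary polygonal deformation}, which we abbreviate to \emph{increasing deformation}.

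\begin{definition}[{\cite[Definition~4.5]{gw1}}]
\leavevmode
\begin{enumerate}
\item $[\G]\dleq[\G']$ if $\G'$ is obtained from $\G$ by increasing deformations and deformations across squares.
\item $[\G]\sleq[\G']$ if $\summ{\G}\supseteq\summ{\G'}$, or equivalently $\sumt{\G}\supseteq\sumt{\G'}$.
\item $[\G]\hleq[\G']$ if every module $M$ satisfies
\begin{equation}\label{eq:refine}
\SF{\G'}{M}=\bigsqcup_{B\in\SF{\G}{M}}\SF{\G'}{B}.
\end{equation}
\end{enumerate}
\end{definition}

The relation $[\G]\dleq[\G']$ implies the other two \cite[Theorem~B]{gw1}, and $[\G]\hleq[\G']$ implies $\bricks{\G}\supseteq\bricks{\G'}$ \cite[Lemma~4.9]{gw1}. In terms of bricks, deformations behave as follows.

\begin{lemma}[{\cite[Lemmas~3.14--3.17 and~4.4]{gw1}}]\label{lem:gw}
Let $\G$ and $\G'$ be maximal green sequences.
\begin{enumerate}
\item The sequence $\G'$ is a deformation of $\G$ across a square, respectively an increasing deformation of $\G$, if and only if it arises by replacing consecutive bricks $M,C_1,\dots,C_s,L$ by $L,M$, with $s=0$, respectively $s\geqslant1$.
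\item Suppose that $L$ immediately precedes $M$ in $\G'$ and $\Hom(L,M)=0$. Then $\Ext^1(M,L)=0$, and swapping $L$ and $M$ gives a maximal green sequence if and only if $\Ext^1(L,M)=0$.
\item A non-split extension of two $\Hom$-orthogonal bricks is a brick.
\end{enumerate}
\end{lemma}

In (1), each $C_t$ lies in $\Filt(L,M)$. Both $L$ and $M$ occur in its filtration, because $\Filt(L)$ and $\Filt(M)$ each contain only one brick. In particular, $C_t$ is not simple.

Suppose that $\Lambda$ is given by a quiver with no oriented cycles other than loops. List the simple modules so that all arrows between distinct vertices point forwards. By Lemma~\ref{lem:recog}, this is a maximal green sequence $\G_{\max}$. Its stable factors are composition factors, so $[\G_{\max}]$ is the greatest element for $\hleq$; compare \cite[Proposition~4.20]{gw1}.

\section{The summand order and the Harder--Narasimhan order}\label{sect:equal}

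We attach to each maximal green sequence a vector space of functions on modules. It has one basis indexed by the bricks and another indexed by the summands. Both orders turn out to be reverse inclusion of these spaces.

\subsection{Stable factors from exchange triangles}

For a two-term complex or a module $X$, put $h_X(M)=\dim\Hom(X,M)$. If $X$ is a two-term complex, then $h_X=h_{H^0(X)}$.

\begin{definition}
Let $\V{\G}$ be the space of $\mathbb{Q}$-valued functions $\varphi$ on isomorphism classes of modules such that
\[\varphi(M)=\sum_{i=1}^r m_i(M)\,\varphi(B_i)\qquad\text{for all }M.\]
\end{definition}

Since $m_i(B_j)$ is $1$ for $i=j$ and $0$ otherwise, $m_1,\dots,m_r$ is a basis of $\V{\G}$.

\begin{lemma}\label{lem:hom}
If $X\in\summ{\G}$, then $h_X\in\V{\G}$.
\end{lemma}
\begin{proof}
Let $X$ be a summand of $T_i$. By \eqref{eq:pair}, the functor $\Hom(X,-)$ vanishes on $\F_i$ and is exact on short exact sequences in $\T_i$. The first property gives $h_X(M)=h_X(t_iM)$, and $h_X(B_j)=0$ for $j\leqslant i$. The module $t_iM$ has a filtration by modules in $\T_i$ whose factors are $m_j(M)$ copies of $B_j$ for each $j>i$. So the second property gives $h_X(t_iM)=\sum_{j>i}m_j(M)h_X(B_j)$.
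\end{proof}

\begin{theorem}\label{thm:formula}
For $1\leqslant i\leqslant r$, the integer $\delta_i=h_{X_i}(B_i)$ is positive, and
\[\delta_i\,m_i=h_{X_i}+h_{Y_i}-h_{E_i}.\]
Consequently, $\{h_X\mid X\in\sumt{\G}\}$ is a basis of $\V{\G}$.
\end{theorem}
\begin{proof}
Let $\varphi$ be the right-hand side. It lies in $\V{\G}$ by Lemma~\ref{lem:hom}, so it suffices to evaluate it on the bricks $B_j$. For a module $M$ we have $\Hom(X_i[1],M)=0$, and so the exchange triangle gives an exact sequence
\[0\to\Hom(Y_i,M)\to\Hom(E_i,M)\to\Hom(X_i,M)\to\Hom(Y_i,M[1]).\]
Thus $\varphi(M)$ is the rank of the last map. If $j<i$, then $B_j\in\F_{i-1}$, so $\Hom(X_i,B_j)=0$. If $j>i$, then $B_j\in\T_i$, so $\Hom(Y_i,B_j[1])=0$. In both cases $\varphi(B_j)=0$.

Since $B_i\in\F_i$, we have $\Hom(T_i,B_i)=0$, and so $\varphi(B_i)=\delta_i$. Since $B_i\notin\F_{i-1}$, we have $\Hom(T_{i-1},B_i)\neq0$. The only summand of $T_{i-1}$ missing from $T_i$ is $X_i$, so $\delta_i>0$.

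It follows that the functions $h_X$ with $X\in\sumt{\G}$ span $\V{\G}$. There are at most $r$ of them, so they form a basis.
\end{proof}

\begin{example}
For the quiver $1\to2$, take the sequence of bricks $S_2,P_1,S_1$. Its first exchange triangle comes from $0\to P_2\to P_1\to S_1\to0$. For a representation $M=(\alpha\colon M_1\to M_2)$, the formula gives
\[m_1(M)=\dim M_2+\dim\ker\alpha-\dim M_1=\dim\operatorname{coker}\alpha.\]
\end{example}

\subsection{Summands from stable factors}

Call a short exact sequence $\xi\colon0\to L\to M\to N\to0$ \emph{$\G$-exact} if $\SF{\G}{M}=\SF{\G}{L}\sqcup\SF{\G}{N}$. For a non-projective indecomposable module $X$, let $\xi_X$ be the almost split sequence ending in $X$.

\begin{proposition}\label{prop:exact}
\leavevmode
\begin{enumerate}
\item A sequence $\xi$ is $\G$-exact if and only if $\Hom(Z,\xi)$ is exact for all $Z\in\sumt{\G}$.
\item A non-projective indecomposable $X$ lies in $\sumt{\G}$ if and only if $\xi_X$ is not $\G$-exact.
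\end{enumerate}
\end{proposition}
\begin{proof}
The first condition in (1) says that each $m_i$ is additive on $\xi$. The second says that each $h_Z$ is additive on $\xi$. These two families of functions span the same space, by Theorem~\ref{thm:formula}. Part (2) follows, because for indecomposable $Z$ the sequence $\Hom(Z,\xi_X)$ is exact if and only if $Z\not\cong X$.
\end{proof}

Thus the $\G$-exact sequences form the exact structure which Auslander and Solberg \cite{as} associate with $\add\sumt{\G}$.

\subsection{Equality of the orders}

Consider the $\mathbb{Q}$-vector space with basis the indecomposable two-term complexes, and write $\langle E\rangle$ for the sum of the indecomposable summands of $E$, counted with multiplicity. The \emph{exchange relations} of $\G$ are the vectors
\[\rho_i=\langle X_i\rangle+\langle Y_i\rangle-\langle E_i\rangle.\]
We use primes for the data attached to a second sequence $\G'$.

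\begin{theorem}\label{thm:equal}
For maximal green sequences $\G$ and $\G'$ of $\Lambda$, the following are equivalent.
\begin{enumerate}
\item $[\G]\sleq[\G']$.
\item $[\G]\hleq[\G']$.
\item Equation \eqref{eq:refine} holds for the three terms of $\xi_X$, for each non-projective $X\in\sumt{\G'}$.
\item Every $\G$-exact sequence is $\G'$-exact.
\item Every $\rho'_k$ is a non-negative rational combination of $\rho_1,\dots,\rho_r$.
\end{enumerate}
\end{theorem}
\begin{proof}
Counting the multiplicity of $B'_k$ on both sides of \eqref{eq:refine} shows that (2) is equivalent to
\begin{equation}\label{eq:mult}
m'_k=\sum_{i=1}^r m'_k(B_i)\,m_i\qquad\text{for all }k.
\end{equation}
This says that $\V{\G'}\subseteq\V{\G}$. Hence (1) implies (2), by Theorem~\ref{thm:formula}.

If \eqref{eq:refine} holds for the three terms of a $\G$-exact sequence, then that sequence is $\G'$-exact. So (2) implies (4), and it clearly implies (3). Now assume (3) or (4), and let $X\in\sumt{\G'}$ be non-projective. By Proposition~\ref{prop:exact}, the sequence $\xi_X$ is not $\G'$-exact. Hence it is not $\G$-exact, and so $X\in\sumt{\G}$. Since $\sumt{\G}$ contains all indecomposable projectives, (1) follows.

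Next assume (1) and (2), and put
\[\rho=\frac{\rho'_k}{\delta'_k}-\sum_{i=1}^r\frac{m'_k(B_i)}{\delta_i}\,\rho_i.\]
By (1), this is a combination of elements of $\summ{\G}$. The linear map $\langle X\rangle\mapsto h_X$ sends $\rho$ to zero, by \eqref{eq:mult} and Theorem~\ref{thm:formula}. The functions $h_X$ with $X\in\sumt{\G}$ are linearly independent, so $\rho$ involves only shifted projectives. But every exchange relation maps to zero in $K_0(\proj\Lambda)\otimes\mathbb{Q}$, where the shifted indecomposable projectives are linearly independent. Hence $\rho=0$, which gives (5).

Finally, assume (5). Each $Y'_k$ has non-zero coefficient in $\rho'_k$, and so occurs in some $\rho_i$. Thus $Y'_k\in\summ{\G}$. Every element of $\summ{\G'}$ is projective or is some $Y'_k$, so (1) holds.
\end{proof}

The literal analogue of \eqref{eq:refine} for semistable factors is false \cite[Remark~4.7]{gw1}. It does hold up to extensions.

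\begin{corollary}
If $[\G]\sleq[\G']$, then for every module $M$ and every $k$, the module $F'_kM$ has a filtration with factors $F'_kF_1M,\dots,F'_kF_rM$.
\end{corollary}
\begin{proof}
The sequences $0\to t_iM\to t_{i-1}M\to F_iM\to0$ are $\G$-exact, and hence $\G'$-exact. So it suffices to show that $F'_k$ sends each $\G'$-exact sequence $0\to N_1\to N_2\to N_3\to0$ to an exact sequence.

The submodule $t'_kN_3$ is the sum of the images of all maps $H^0(T'_k)\to N_3$. These maps lift to $N_2$ by Proposition~\ref{prop:exact}, so $t'_kN_2\to t'_kN_3$ is surjective. Moreover, $\dim t'_k(-)$ is a linear combination of the $m'_j$, so it is additive on the sequence. Hence $t'_k$ preserves its exactness, for every $k$. The same is then true of $F'_k=t'_{k-1}/t'_k$, by the snake lemma.
\end{proof}

\section{Counter-examples for the deformation order}\label{sect:counter}

Both of our algebras have a sequence $\G_{\max}$, whose class is the greatest element for ${\sleq}={\hleq}$. In each case we find a sequence $\G$ with $[\G]\not\dleq[\G_{\max}]$.

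\subsection{Increasing deformations in terms of exchange triangles}

Successive mutations in a polygon take place at alternate summands. So a path of length three in a polygon has the form
\begin{equation}\label{eq:path}
U\oplus A\oplus X\longrightarrow U\oplus Z\oplus X\longrightarrow U\oplus Z\oplus Y\longrightarrow U\oplus C\oplus Y,
\end{equation}
with exchange pairs $(A,Z)$, $(X,Y)$, $(Z,C)$. The next lemma gives an obstruction to increasing deformations which can be read off from any representative of a class.

\begin{lemma}\label{lem:obstruct}
If $[\G]$ is not maximal for $\dleq$, then $\G$ has exchange pairs $(A,Z)$, $(X,Y)$, $(Z,C)$ such that
\begin{enumerate}
\item $Z$ is not a summand of the middle term of any exchange pair of $\G$ other than $(X,Y)$;
\item $X$ is a summand of $E(A,Z)$, and $Y$ is a summand of $E(Z,C)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The exchange pairs and their middle terms depend only on $[\G]$. So we may assume that $\G$ contains the long side of an oriented polygon, and therefore a path \eqref{eq:path}. The complex $Z$ enters and leaves $\G$ only once, so it is a summand of only the two middle complexes in \eqref{eq:path}. A summand of the middle term of a mutation is present both before and after that mutation. This proves (1).

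For (2), note that $\Hom(C,A[2])=0$, because $A$ and $C$ are two-term complexes. The exchange triangles of $(A,Z)$ and $(Z,C)$ therefore give surjections
\[\Hom(C,E(A,Z)[1])\twoheadrightarrow\Hom(C,Z[1]),\qquad\Hom(E(Z,C),A[1])\twoheadrightarrow\Hom(Z,A[1]).\]
Both targets are non-zero, since exchange triangles do not split. As $U\oplus C$ and $U\oplus A$ are presilting, neither $E(A,Z)$ nor $E(Z,C)$ lies in $\add U$. But they lie in $\add(U\oplus X)$ and $\add(U\oplus Y)$ respectively.
\end{proof}

We also need to follow exchange triangles through a deformation.

\begin{lemma}\label{lem:pentagon}
Let $\Lambda$ be the path algebra of a Dynkin quiver. Suppose that $\G$ contains a path \eqref{eq:path} with exchange triangles
\[A\to X\oplus U_1\to Z,\qquad X\to Z\oplus U_2\to Y,\qquad Z\to Y\oplus U_3\to C,\]
where $U_1,U_2,U_3\in\add U$. Then $\G$ has an increasing deformation which replaces these three mutations by two, with exchange triangles
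\[X\to U_2\oplus U_3\to C,\qquad A\to U_1\oplus U_2\to Y.\]
\end{lemma}
\begin{proof}
For a Dynkin quiver, every polygon is a square or a pentagon. Indeed, it is the poset of torsion classes of a wide subcategory with two simple objects \cite{jas}, and this subcategory has type $A_1\times A_1$ or $A_2$; see also \cite[Remark~2.1.3]{hi}. So \eqref{eq:path} is the long side of a pentagon.

The remaining vertex of the pentagon is the mutation of the maximum at $X$ and of the minimum at $Y$. It is therefore $U\oplus A\oplus C$, and the short side has exchange pairs $(X,C)$ and $(A,Y)$. Adding the relations in $K_0(\proj\Lambda)$ given by the three triangles in consecutive pairs yields
\[[X]+[C]=[U_2\oplus U_3],\qquad[A]+[Y]=[U_1\oplus U_2].\]
These classes determine the middle terms.
\end{proof}

\subsection{An example in type \texorpdfstring{$E_6$}{E6}}

Let $Q$ be the quiver
\[
\begin{tikzcd}[row sep=small]
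&& f &&\\
a & b\ar[l] & c\ar[l]\ar[r]\ar[u] & d\ar[r] & e.
\end{tikzcd}
\]
For a vertex $v$, put $v_k=\tau^{-k}P_v\in D^b(\modu KQ)$. The Auslander--Reiten quiver of this category is $\mathbb{Z}E_6$ \cite{hap}, and its Auslander--Reiten triangles are
\begin{equation}\label{eq:mesh}
\begin{aligned}
&a_k\to b_k\to a_{k+1},&\quad&b_k\to a_{k+1}\oplus c_k\to b_{k+1},\\
&e_k\to d_k\to e_{k+1},&&d_k\to e_{k+1}\oplus c_k\to d_{k+1},\\
&f_k\to c_k\to f_{k+1},&&c_k\to b_{k+1}\oplus d_{k+1}\oplus f_{k+1}\to c_{k+1}.
\end{aligned}
\end{equation}
Knitting shows that the $v_k$ with $0\leqslant k\leqslant5$ are the $36$ indecomposable modules, and that the $v_6$ are the shifted projectives. In particular, all $v_k$ with $0\leqslant k\leqslant 6$ are two-term complexes.

\begin{theorem}\label{thm:e6}
The algebra $KQ$ has a maximal green sequence $\G$ of length $26$ such that $[\G]$ is maximal for $\dleq$. In particular, $[\G]\sleq[\G_{\max}]$, but $[\G]\not\dleq[\G_{\max}]$.
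\end{theorem}
\begin{proof}
We start from a sequence of length $36$, shorten it ten times, and show that the result cannot be shortened further.

\emph{Step 1.} Consider the word
\[e\,d\,f\;\bigl((abacb)\,(ede)\,(fcf)\,d\bigr)^2\;(abacb)\;e\,d\,f\,c.\]
Starting from $KQ=\bigoplus_v v_0$, read it from left to right, replacing $v_k$ by $v_{k+1}$ at the $(k+1)$-st occurrence of $v$. Each letter occurs six times. For each arrow $u\to w$ of $Q$, the letters $w$ and $u$ alternate, beginning with $w$. Hence, when $v_k$ is replaced, the middle term of its triangle in \eqref{eq:mesh} is a summand of the current complex. The minimal left almost split map out of $v_k$ is then a minimal left approximation by the other summands. So every step is a left mutation, with exchange triangle given by \eqref{eq:mesh}. We obtain a maximal green sequence of length $36$.

\emph{Step 2.} We apply Lemma~\ref{lem:pentagon} inside each of the seven factors $abacb$, $ede$, and $fcf$. A factor $abacb$ starts from $a_k,b_k,c_k$ with $k\in\{0,2,4\}$. The lemma replaces its first three mutations by
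\[b_k\to c_k\to a_{k+2},\qquad a_k\to c_k\to b_{k+1}.\]
The second of these is followed by
\[c_k\to b_{k+1}\oplus d_{k+1}\oplus f_{k+1}\to c_{k+1},\qquad b_{k+1}\to c_{k+1}\oplus a_{k+2}\to b_{k+2}.\]
So the lemma applies again, with $Z=b_{k+1}$, and replaces these three mutations by
\[c_k\to a_{k+2}\oplus d_{k+1}\oplus f_{k+1}\to b_{k+2},\qquad a_k\to d_{k+1}\oplus f_{k+1}\to c_{k+1}.\]
For $k\in\{1,3\}$, the factors $ede$ and $fcf$ become, respectively,
\begin{gather*}
d_k\to c_k\to e_{k+2},\qquad e_k\to c_k\to d_{k+1};\\
c_k\to b_{k+1}\oplus d_{k+1}\to f_{k+2},\qquad f_k\to b_{k+1}\oplus d_{k+1}\to c_{k+1}.
\end{gather*}
The resulting maximal green sequence $\G$ has the following exchange triangles, in order.
\[
\begin{array}{rl@{\qquad\quad}rl}
1.&e_0\to d_0\to e_1 & 14.&a_2\to d_3\oplus f_3\to c_3\\
2.&d_0\to e_1\oplus c_0\to d_1 & 15.&d_3\to c_3\to e_5\\
3.&f_0\to c_0\to f_1 & 16.&e_3\to c_3\to d_4\\
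4.&b_0\to c_0\to a_2 & 17.&c_3\to b_4\oplus d_4\to f_5\\
5.&c_0\to a_2\oplus d_1\oplus f_1\to b_2 & 18.&f_3\to b_4\oplus d_4\to c_4\\
6.&a_0\to d_1\oplus f_1\to c_1 & 19.&d_4\to e_5\oplus c_4\to d_5\\
7.&d_1\to c_1\to e_3 & 20.&b_4\to c_4\to a_6\\
8.&e_1\to c_1\to d_2 & 21.&c_4\to a_6\oplus d_5\oplus f_5\to b_6\\
9.&c_1\to b_2\oplus d_2\to f_3 & 22.&a_4\to d_5\oplus f_5\to c_5\\
10.&f_1\to b_2\oplus d_2\to c_2 & 23.&e_5\to d_5\to e_6\\
11.&d_2\to e_3\oplus c_2\to d_3 & 24.&d_5\to e_6\oplus c_5\to d_6\\
12.&b_2\to c_2\to a_4 & 25.&f_5\to c_5\to f_6\\
13.&c_2\to a_4\oplus d_3\oplus f_3\to b_4 & 26.&c_5\to b_6\oplus d_6\oplus f_6\to c_6
\end{array}
\]

\emph{Step 3.} Suppose that $[\G]$ is not maximal, and take exchange pairs as in Lemma~\ref{lem:obstruct}. Then $Z$ is one of the twenty summands of $\G$ with index between $1$ and $5$. Fifteen of these occur in the middle terms of two different triangles, which contradicts Lemma~\ref{lem:obstruct}(1):
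\[
\begin{array}{c|ccccc}
Z&c_1&c_2&c_3&c_4&c_5\\
\text{triangles}&7,8&11,12&15,16&19,20&24,25\\\hline
Z&d_1,f_1&b_2,d_2&d_3,f_3&b_4,d_4&d_5,f_5\\
\text{triangles}&5,6&9,10&13,14&17,18&21,22
\end{array}
\]
Each of the other five occurs in exactly one middle term, which must be that of $(X,Y)$. In each case Lemma~\ref{lem:obstruct}(2) fails:
\[
\begin{array}{c|c|l}
Z&(X,Y)&\\\hline
a_2&(c_0,b_2)&b_2\text{ is not a summand of }E(a_2,c_3)=d_3\oplus f_3\\
a_4&(c_2,b_4)&b_4\text{ is not a summand of }E(a_4,c_5)=d_5\oplus f_5\\
e_1&(d_0,d_1)&d_1\text{ is not a summand of }E(e_1,d_2)=c_1\\
e_3&(d_2,d_3)&d_3\text{ is not a summand of }E(e_3,d_4)=c_3\\
e_5&(d_4,d_5)&d_4\text{ is not a summand of }E(d_3,e_5)=c_3
\end{array}
\]
Hence $[\G]$ is maximal. It differs from $[\G_{\max}]$, which has length $6$.
\end{proof}

A full subquiver is \emph{convex} if it contains every path between two of its vertices.

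\begin{corollary}\label{cor:convex}
Let $\widetilde{Q}$ be an acyclic quiver containing $Q$ or $Q^{\mathrm{op}}$ as a convex subquiver. Then the deformation order for $K\widetilde{Q}$ has at least two maximal elements, and so differs from the other two orders. In particular, this happens for suitable orientations of $E_7$, $E_8$, $\widetilde{E}_6$, $\widetilde{E}_7$, and $\widetilde{E}_8$.
\end{corollary}
\begin{proof}
Duality reverses sequences of bricks and respects the deformations in Lemma~\ref{lem:gw}(1), so we may assume that $\widetilde{Q}$ contains $Q$. Let $I$ be the set of vertices outside $Q$ which have a path to $Q$, and let $J$ be the set of remaining vertices outside $Q$. Order each of $I$ and $J$ so that arrows point forwards. There are no arrows from $Q$ to $I$, or from $J$ to $I\cup Q$. By Lemma~\ref{lem:recog}, the simples at $I$, followed by the bricks of the sequence $\G$ in Theorem~\ref{thm:e6}, followed by the simples at $J$, form a maximal green sequence $\widetilde{\G}$.

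Suppose that a sequence equivalent to $\widetilde{\G}$ has an increasing deformation, replacing $M,C_1,\dots,C_s,L$ by $L,M$. The $C_t$ are not simple, so they are $KQ$-modules. Hence so are their subquotients $L$ and $M$. By Lemma~\ref{lem:recog}, deleting the bricks which are not $KQ$-modules turns maximal green sequences of $K\widetilde{Q}$ into maximal green sequences of $KQ$. We thus obtain an increasing deformation of a sequence equivalent to $\G$, a contradiction. So $[\widetilde{\G}]$ is maximal, as is the shorter class $[\G_{\max}]$.
\end{proof}

For a Dynkin quiver, \cite[Theorem~C]{gw2} gives a partial order on the classes of maximal green sequences of the preprojective algebra, that is, on the commutation classes of reduced words for the longest element of the Weyl group. It also gives an order-preserving surjection from this poset onto the deformation order of the path algebra.

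\begin{corollary}
For the quiver $Q$ of type $E_6$, this order on commutation classes of reduced words has at least two maximal elements.
\end{corollary}
\begin{proof}
Under an order-preserving surjection of finite posets, every maximal element of the target is the image of a maximal element of the source.
\end{proof}

\subsection{An example with three simple modules}

Let $\Lambda$ be given by the quiver and relations
\[
\begin{tikzcd}[row sep=small]
&2\ar[dr,"\beta"]&\\
1\ar[ur,"\alpha"]\ar[rr,"\gamma"']&&3\ar[loop right,"\varepsilon"]
\end{tikzcd}
\qquad\qquad\beta\alpha=\varepsilon\beta=\varepsilon^2=0,
\]
where arrows are composed as functions. This algebra has dimension $8$. Let $N=P_1/S_2$, the uniserial brick with composition factors $S_1,S_3,S_3$ from the top. Let $\overline{N}=N/\operatorname{soc}N$. Then
\begin{equation}\label{eq:ext}
\Ext^1(N,S_2)\neq0\qquad\text{and}\qquad\Ext^1(S_2,\overline{N})\neq0.
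\end{equation}
The first extension is given by $P_1$. The second is given by the representation with $K$ at each vertex, $\beta=\gamma=1$, and $\alpha=\varepsilon=0$.

\begin{lemma}\label{lem:exists}
Some maximal green sequence of $\Lambda$ contains the bricks $N$, $S_2$, $\overline{N}$, in this order.
\end{lemma}
\begin{proof}
Let $\U$ be the torsion class of representations on which $\gamma$ is surjective. Let $\U'$ be the torsion class of those on which both $\alpha$ and $\gamma$ are surjective. Each $V\in\U$ has the submodule $(V_1,\im\alpha,V_3)\in\U'$. Hence $\U\cap\U'^{\perp}=\add S_2$, and $\U\supset\U'$ is a covering relation with brick $S_2$.

On $\U'$ we have $\beta=0$. The quotient $\Lambda/(\beta)$ is a string algebra whose strings are the substrings of $2\leftarrow1\to3\to3\leftarrow1\to2$. So it is representation-finite \cite{br}, and $\U'$ has finitely many indecomposables.

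Now let $V\in\U^{\perp}$. Then $V$ has no submodule $S_1$, $S_2$, or $\overline{N}$. Hence $\beta$ is injective, $\alpha=0$, and $\varepsilon\gamma$ is injective. Regard $V_1$ and $V_2$ as subspaces of $V_3$. Choose a basis of $\ker\varepsilon$ compatible with both the flag $\varepsilon V_1\subseteq\im\varepsilon$ and the subspace $V_2$. Lift the basis vectors in $\im\varepsilon$ along $\varepsilon$, choosing the lift in $V_1$ whenever possible. This decomposes $V$ into summands of six possible types. So $\U^{\perp}$ also has finitely many indecomposables.

There are thus finitely many torsion classes above $\U$ or below $\U'$, and so some maximal green sequence passes through $\U\supset\U'$. We have $N\in\U^{\perp}$ and $\overline{N}\in\U'$. So the stable factors of $N$ lie in $\U^\perp$ and precede $S_2$, while those of $\overline{N}$ lie in $\U'$ and follow $S_2$. Every proper factor module of $N$ lies in $\U'$, so the first stable factor of $N$ is $N$ itself. The only non-zero proper submodule of $\overline{N}$ is $S_3\in\U^{\perp}$, so the last stable factor of $\overline{N}$ is $\overline{N}$ itself.
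\end{proof}

\begin{theorem}\label{thm:three}
If $\G$ is as in Lemma~\ref{lem:exists}, then $[\G]\sleq[\G_{\max}]$, but $[\G]\not\dleq[\G_{\max}]$.
\end{theorem}
\begin{proof}
The sequence $\G_{\max}$ is $S_1,S_2,S_3$. So it suffices to show that the property in Lemma~\ref{lem:exists} survives any deformation replacing $M,C_1,\dots,C_s,L$ by $L,M$, where $s\geqslant0$. The bricks $L$ and $M$ are $\Hom$-orthogonal, since they occur in both orders.

The brick $S_2$ is simple, so it is not one of the $C_t$. Suppose that $N$ or $\overline{N}$ is one of the $C_t$. Then $L$ and $M$ are subquotients of $N$. The bricks which are subquotients of $N$ are $S_3,N,\overline{N},S_1$, and the only $\Hom$-orthogonal pair among them is $\{S_1,S_3\}$. Backwards $\Hom$-orthogonality forces the order $S_3,N,S_2,\overline{N},S_1$. So $S_2$ lies between $M$ and $L$, a contradiction.

Hence all three bricks survive. Among the surviving bricks, only $M$ and $L$ change their relative order. By Lemma~\ref{lem:gw}(2) we have $\Ext^1(M,L)=0$. So $(M,L)$ is neither $(N,S_2)$ nor $(S_2,\overline{N})$, by \eqref{eq:ext}.
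\end{proof}

\section{Minimal elements and single-step inclusions}\label{sect:min}

We return to an arbitrary algebra $\Lambda$, and use Theorem~\ref{thm:equal} to pass freely between $\sleq$ and $\hleq$. The examples above show that the longer of two comparable sequences cannot always be shortened. In contrast, the shorter one can always be lengthened. As in the proof of \cite[Theorem~5.11]{gw1} for Nakayama algebras, we look for adjacent bricks which the two sequences order differently.

\subsection{Minimal elements}

\begin{proposition}\label{prop:lengthen}
Suppose that $[\G]\sleq[\G']$ and $[\G]\neq[\G']$. Then there is a maximal green sequence $\G''$ with $\bricks{\G''}\subseteq\bricks{\G}$ which has an increasing deformation equivalent to $\G'$.
\end{proposition}
\begin{proof}
We have $\bricks{\G'}\subseteq\bricks{\G}$. Choose $\G'$ in its class so that as few pairs of its bricks as possible are ordered differently in $\G$. By maximality, $\G'$ is not a subsequence of $\G$. So there are bricks $L$ and $M$ such that $L$ immediately precedes $M$ in $\G'$, while $M$ precedes $L$ in $\G$.

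A module lies in $\mathcal{W}=\Filt(L,M)$ if and only if each of its $\G'$-stable factors is $L$ or $M$. By \eqref{eq:refine}, the $\G$-stable factors of a module in $\mathcal{W}$ therefore also lie in $\mathcal{W}$. Let $D_1,\dots,D_p$ be the subsequence of $\G$ formed by the bricks in $\mathcal{W}$. Let $\G''$ be obtained from $\G'$ by replacing $L,M$ with $D_1,\dots,D_p$.

This sequence is backwards $\Hom$-orthogonal, since the $D_t$ are filtered by $L$ and $M$. Given a module, take its Harder--Narasimhan filtration for $\G'$, merge the two factors belonging to $L$ and $M$, and refine the resulting subquotient by its filtration for $\G$. Lemma~\ref{lem:recog} then shows that $\G''$ is a maximal green sequence.

The brick $D_1$ has $L$ or $M$ as a submodule, and $D_p$ has $L$ or $M$ as a factor module. Backwards $\Hom$-orthogonality forces $D_1=M$ and $D_p=L$. If $p=2$, then $\G''$ is equivalent to $\G'$, contradicting the choice of $\G'$. So $p\geqslant3$, and $\G'$ is an increasing deformation of $\G''$ by Lemma~\ref{lem:gw}(1).
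\end{proof}

\begin{corollary}\label{cor:min}
The orders $\dleq$, $\sleq$, and $\hleq$ have the same minimal elements.
\end{corollary}
\begin{proof}
A class which is not minimal for $\sleq$ is not minimal for $\dleq$, by Proposition~\ref{prop:lengthen}. The converse holds because $\dleq$ implies $\sleq$.
\end{proof}

\subsection{Single-step inclusions}

\begin{theorem}\label{thm:single}
If $[\G]\sleq[\G']$ and $\G$ has exactly one more brick than $\G'$, then $\G'$ is equivalent to an increasing deformation of a sequence equivalent to $\G$.
\end{theorem}
\begin{proof}
Take $\G''$ as in Proposition~\ref{prop:lengthen}. Then $\bricks{\G''}=\bricks{\G}=\bricks{\G'}\sqcup\{N\}$ for a brick $N$, and the deformation replaces $M,N,L$ by $L,M$. The multiset $\SF{\G'}{N}$ consists of copies of $L$ and $M$, and both occur. Since $\Hom(L,N)=\Hom(N,M)=0$, the brick $N$ has submodule $M$ and factor module $L$. So $M,N,L$ appear in this order in any maximal green sequence containing them.

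Choose $\cH\in[\G'']$ with as few pairs as possible ordered differently from $\G$. We must show that $\cH=\G$. If not, there are bricks $L_1$ and $M_1$ such that $L_1$ immediately precedes $M_1$ in $\cH$, while $M_1$ precedes $L_1$ in $\G$. They are $\Hom$-orthogonal, and they do not both lie in $\{M,N,L\}$. They cannot be swapped in $\cH$, so Lemma~\ref{lem:gw} gives a brick $W$ and an exact sequence
\[0\to M_1\to W\to L_1\to0.\]
Hence $\SF{\cH}{W}=\{L_1,M_1\}$ and $\Hom(W,M_1)=\Hom(L_1,W)=0$. In particular, $M_1$ is not the first $\G$-stable factor of $W$, and $L_1$ is not the last.

Both $[\G]$ and $[\cH]$ lie below $[\G']$ for $\hleq$. So $\SF{\G'}{W}$ is obtained from either of $\SF{\G}{W}$ and $\SF{\cH}{W}$ by replacing each copy of $N$ with $\SF{\G'}{N}$. There are three cases.

If $N\notin\{L_1,M_1\}$, then $\SF{\G'}{W}=\{L_1,M_1\}\neq\{L,M\}$. So $N\notin\SF{\G}{W}$, and $\SF{\G}{W}=\{L_1,M_1\}$. The first $\G$-stable factor is then $M_1$, a contradiction.

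If $N=L_1$, then $\SF{\G}{W}$ consists of $M_1$ and bricks from $\{M,N,L\}$. Its first element precedes $M_1$, and hence $N$, in $\G$, so it is $M$. But $M$ precedes both $L_1$ and $M_1$ in $\cH$. Thus $\Hom(W,M)=0$, a contradiction.

If $N=M_1$, then $\SF{\G}{W}$ consists of $L_1$ and bricks from $\{M,N,L\}$. Its last element follows $L_1$, and hence $N$, in $\G$, so it is $L$. But $L$ follows both $L_1$ and $M_1$ in $\cH$. Thus $\Hom(L,W)=0$, a contradiction.
\end{proof}

\begin{remark}
For a Dynkin quiver, every increasing deformation removes exactly one summand. So Theorem~\ref{thm:single} identifies $\dleq$ with the order generated by the inclusions $\summ{\G}\supset\summ{\G'}$ whose difference has one element. By Theorem~\ref{thm:e6}, the summand order for the quiver $Q$ of type $E_6$ has a covering relation in which the length drops by at least two. We have not determined whether $\dleq$ equals $\sleq$ for arbitrary quivers of types $A$ and $D$.
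\end{remark}

\end{document}
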